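# The Specht problem for associative algebras with derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an associative algebra over a field of characteristic zero which satisfies a standard identity, for instance a finitely generated PI algebra or an algebra of matrices over a commutative algebra. We prove that, for any derivation of $A$, all differential identities of $A$ follow from finitely many. The same holds for a finite-dimensional Lie algebra of derivations together with a polycyclic-by-finite group of automorphisms. More generally, finitely generated right modules over the corresponding operads are noetherian. The main step is to show that, modulo a standard identity, Kemer's finite basis theorem remains true when only the substitutions of the shuffle operad are allowed.

## Introduction

The operad of associative algebras with a derivation was described by Loday [Lo], and its permutadic version by Loday and Ronco [LR, §6]. The ideals of the corresponding symmetric operad are the systems of *differential identities*. We ask whether they are finitely generated.

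Without the derivation this is Specht's problem. It was solved in characteristic zero by Kemer [Ke], and Shchigolev [Sh] extended the solution to T-spaces. Kemer's theory has been carried over to PI algebras graded by a finite group [AB], and to PI algebras with an action of a finite-dimensional semisimple Hopf algebra [Ka]. For an arbitrary derivation, the closest result known to us is due to Dotsenko, Ismailov and Umirbaev [DIU], who treat *commutative* algebras with one derivation.

Kemer's method starts from a reduction to finitely many even and odd variables. This is possible because the Young diagrams occurring in a proper variety lie in a fixed hook. With a derivation there is no such hook. Already for commutative algebras, the $n$-ary operations form a polynomial ring in $n$ variables, which contains every irreducible representation of $\mathbb S_n$.

Our main result (Theorem 5.4 and Corollary 5.5) is the following.

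> *Let $H=U(\mathfrak g)\#\mathbb K\Pi$, where $\mathfrak g$ is a finite-dimensional Lie algebra over a field $\mathbb K$ of characteristic zero and $\Pi$ is a polycyclic-by-finite group acting on $\mathfrak g$. Every associative $H$-module algebra satisfying a standard identity has a finite basis of $H$-identities.*

The algebra need not be finitely generated, and the action need not be locally finite.

The proof gives up the symmetric groups, as do the theories of permutads [LR] and shuffle operads [DK]. Taking leading terms turns a differential identity into an ordinary polynomial whose variables are ordered and labelled. Only substitutions compatible with the order survive. We show that these suffice for finite generation (Theorem 2.2). The argument is an induction on the size of matrices, and the inductive step is an Artin–Rees lemma for a permutad of words with coefficients in a noetherian ring.

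Several ingredients are borrowed. Well-quasi-orders were first applied to identities by Cohen [C]. Ordered substitutions in commutative monomials form the category of ordered surjections of Sam and Snowden [SS]. Higman's lemma is combined with the Reynolds operator in [Dra] and, for bishuffle algebras, in [Kh]. Polynomials which absorb traces are due to Razmyslov [R]. In finitely many variables they have been combined with commutative algebra of Artin–Rees type by Grishin [Gr] and Belov [B].

We do not treat algebras which satisfy no standard identity, such as the infinite-dimensional Grassmann algebra. In this respect the theorems of Kemer and Karasik are more general than ours. For an arbitrary PI algebra our argument would require averaging over supergroups, which have no Reynolds operator.

**Contents**

1. Identities and right modules
2. Ordered substitution
3. Central polynomials and frames
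4. Noetherianity for generic matrices
5. Algebras with derivations and automorphisms
6. Noetherian shuffle operads
7. Appendix 1: an Artin–Rees lemma for words
8. Appendix 2: ordered bases of Hopf algebras

**Notation.** The ground field $\mathbb K$ has characteristic zero. Algebras are associative and not necessarily unital. We write $\mathrm{Mat}_k$ for the $k\times k$ matrices over $\mathbb K$. The standard polynomials are
$$\mathrm{St}_\ell=\sum_{\sigma\in\mathbb S_\ell}\mathrm{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(\ell)}.$$
A *well-quasi-order* (wqo) is a quasi-order $\preceq$ in which every infinite sequence has an infinite weakly increasing subsequence. ACC means ascending chain condition.

## 1. Identities and right modules

We fix the terminology and state the results of PI theory that will be used.

**1.1. Modules.** For a finite set $I$, let $Ass(I)$ be the space of multilinear noncommutative polynomials in the $x_i$, $i\in I$, with $Ass(\emptyset)=0$. A *module* is a right module over the operad $Ass$. It consists of spaces $M(I)$, functorial for bijections, and of substitution maps
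$$M(I)\otimes Ass(\{i\}\sqcup J)\to M(I\sqcup J),\qquad f\otimes p\mapsto f\circ_i p\qquad(i\in I),$$
subject to the usual axioms. The tensor product of modules is
$$(M\otimes M')(I)=\bigoplus_{I=I_1\sqcup I_2}M(I_1)\otimes M'(I_2),$$
where $\circ_i$ acts on the factor containing $i$. We denote by $\mathbf 1$, resp. $V$, the module which is $\mathbb K$ in arity $0$, resp. $1$, and zero elsewhere.

A *T-ideal* $\Gamma$ is an ideal of the operad $Ass$. A product of T-ideals is spanned by products of polynomials in disjoint sets of variables. A finitely generated right module over $Ass/\Gamma$ is a quotient of a finite sum of modules $(Ass/\Gamma)^{\otimes m}$.

**1.2. Identities of matrices.** Let $P_k$ be the T-ideal of identities of $\mathrm{Mat}_k$, with $P_0=Ass$. Put $F_k=Ass/P_k$ and $F_k^+=\mathbf 1\oplus F_k$. We view $F_k(I)$ as a space of multilinear maps $\mathrm{Mat}_k^I\to\mathrm{Mat}_k$.

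The *module of differentials* $D_k$ has the same spaces as $F_k^+\otimes V\otimes F_k^+$, and we write its elements as sums of terms $a\,dx_j\,a'$. Substitution for a variable of $a$ or $a'$ is the usual one. Substitution of $p$ for $x_j$ gives $a\,(dp)\,a'$, where $dp$ is expanded by the Leibniz rule.

**1.3. Four classical results.**

**(A)** *If a T-ideal $\Gamma$ contains a standard polynomial and $\Gamma\not\subset P_{k+1}$, where $k\geq0$, then $P_k^e\subset\Gamma$ for some $e$.*

Indeed, by a theorem of Kemer, $\Gamma$ is the T-ideal of a finitely generated algebra $A$ (see [GZ, §7.1]). The Jacobson radical of $A$ is nilpotent by the Razmyslov–Kemer–Braun theorem (see [KKR]). By Kaplansky's theorem each primitive quotient of $A$ has T-ideal $P_j$ for some $j$, and our hypothesis forces $j\le k$. So $P_k$ takes its values in the radical.

**(B)** (Lewin [Le].) *The map $p\mapsto dp$ embeds $P_k/P_k^2$ into $D_k$.*

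**(C)** (Procesi [P], Razmyslov [R].) *The multilinear conjugation invariant functions $\mathrm{Mat}_k^I\to\mathbb K$ are spanned by products of traces of monomials.*

**(D)** (Razmyslov [R].) *There is a multilinear polynomial, alternating in $k^2$ of its variables, whose values on $\mathrm{Mat}_k$ are scalar and not all zero.*

## 2. Ordered substitution

We state the theorem on which the paper rests, and we reduce it to the modules $F_k$ and $V$. The induction requires several modules at once.

**2.1. Words.** Let $\mathbf M=(M_1,\ldots,M_r)$ be a family of modules and $\Omega$ a wqo. A *word* $w$ is a finite totally ordered set of *positions*, each with a *color* in $\{1,\ldots,r\}$ and a *label* in $\Omega$. Isomorphic words are identified. Let $I_s(w)$ be the set of positions of color $s$, and put
$$\mathbf M(w)=M_1(I_1(w))\otimes\cdots\otimes M_r(I_r(w)).$$
We consider two kinds of operations $\mathbf M(w)\to\mathbf M(w')$.

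- *Raising.* The word $w'$ is obtained by replacing one label $\omega$ by some $\omega'\succeq\omega$. The map is the identity.
- *Ordered substitution.* Choose a position $i$, of color $s$. The word $w'$ is obtained by inserting a set $J$ of new positions anywhere **to the right of** $i$, with color $s$ and arbitrary labels. The map is $\circ_i\,p$ on the factor $M_s$, for any $p\in Ass(\{i\}\sqcup J)$.

An *$\Omega$-submodule* of $\mathbf M$ is a collection of subspaces $N(w)\subset\mathbf M(w)$ stable under these operations. Stability under permutations of the variables is not required. We call $\mathbf M$ *noetherian* if its $\Omega$-submodules satisfy ACC for every wqo $\Omega$. This does not depend on the order of the entries of $\mathbf M$.

**Theorem 2.2.** *Let $\Gamma$ be a T-ideal containing a standard polynomial. Every finite family of finitely generated right modules over $Ass/\Gamma$ is noetherian.*

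The proof is completed in 4.4.

**Lemma 2.3.** *Let $\mathbf M$ be a family, possibly empty.*

*(a) The modules $L$ such that $(\mathbf M,L)$ is noetherian are closed under subquotients and extensions. If $\mathbf M$ is noetherian, so is $(\mathbf M,\mathbf 1)$.*

*(b) If $(\mathbf M,L,L')$ is noetherian, so is $(\mathbf M,L\otimes L')$.*

*(c) If $(\mathbf M,F_k^+,V,F_k^+)$ is noetherian, so is $(\mathbf M,D_k)$.*

*Proof.* For (a), the space $(\mathbf M,L)(w)$ is an exact functor of $L$, and $(\mathbf M,\mathbf 1)(w)$ vanishes whenever the last color occurs in $w$.

We prove (b) and (c) together. Let $\mathbf M'$ be the family in the conclusion and $\mathbf M''$ the family in the hypothesis. A word $w$ for $\mathbf M'$ has finitely many *refinements* $v$, obtained by replacing each occurrence of the last color by one of the two or three new colors. We have
$$\mathbf M'(w)=\bigoplus_v\mathbf M''(v).$$
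Order the new colors. In case (c) denote by $\bullet$ the color of the new entry $V$, and take it to be the greatest. Compare two refinements at the first position where they differ.

For an $\Omega$-submodule $N$ of $\mathbf M'$, let $\mathrm{in}(N)(v)$ consist of the $v$-components of those $f\in N(w)$ whose components greater than $v$ vanish. If $N\subset N'$ and $\mathrm{in}(N)=\mathrm{in}(N')$, then $N=N'$. So it suffices to show that $\mathrm{in}(N)$ is an $\Omega$-submodule of $\mathbf M''$.

Stability under raising is clear. Take $f$ and $v$ as above, and an ordered substitution at $i$ with $J\neq\emptyset$. If $i$ has color $\bullet$ in $v$, this substitution acts by zero on $\mathbf M''(v)$ and there is nothing to prove. Suppose it does not. For a refinement $u$ of $w$, let $u^+$ be its extension in which the new positions have the same color as $i$. The $v$-component of $f$ is sent to the $v^+$-component, by the substitution of $\mathbf M''$.

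Now let $u<v$, with first difference at the position $j$. We check that the $u$-component contributes only to components smaller than $v^+$.

- If $j<i$, the substitution changes nothing at or before $j$, and the claim follows.
- If $j\geq i$, the color of $i$ in $u$ is at most its color in $v$, so it is not $\bullet$. Hence the $u$-component is sent to the $u^+$-component. If $j=i$, clearly $u^+<v^+$. If $j>i$, the new positions have the same color in $u^+$ and $v^+$, so the first difference is still at $j$. ∎

**Proposition 2.4.** *Fix $k\geq0$ and a family $\mathbf M$. Suppose that $(\mathbf M,F_k,\ldots,F_k,V,\ldots,V)$ is noetherian for any numbers, possibly zero, of copies of $F_k$ and $V$. Then $(\mathbf M,L_1,\ldots,L_q)$ is noetherian for any $e$ and any finitely generated right modules $L_1,\ldots,L_q$ over $Ass/P_k^e$.*

*Proof.* Call a set of modules *tame* if appending any finite list of its members to $\mathbf M$ gives a noetherian family. By hypothesis $\{F_k,V\}$ is tame. Apply Lemma 2.3 to one entry at a time. It shows that a tame set stays tame when we adjoin $\mathbf 1$, a subquotient of a member, or an extension or tensor product of two members. We may also adjoin $D_k$ once $F_k^+$ and $V$ are members.

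So we can adjoin $F_k^+$, then $D_k$, then $P_k/P_k^2$ by (B). For $i\geq 1$, multiplication gives a surjection of modules
$$(P_k/P_k^2)^{\otimes i}\to P_k^i/P_k^{i+1}.$$
Hence we can adjoin $Ass/P_k^e$, then its tensor powers, and finally the $L_j$. ∎

## 3. Central polynomials and frames

In this section $k\geq1$ is fixed and $F=F_k$. We construct a supply of central polynomials and show that it is detected by an ideal in a polynomial ring in finitely many variables.

**3.1. The conductor.** Let $T(I)$ be the space of multilinear conjugation invariant functions $\mathrm{Mat}_k^I\to\mathbb K$, with $T(\emptyset)=\mathbb K$. Identify scalars with scalar matrices. Put $Z(\emptyset)=0$ and, for $I\ne\emptyset$,
$$Z(I)=\{z\in T(I)\mid \tau z\in F(J\sqcup I)\text{ for all }J\text{ and all }\tau\in T(J)\}.$$
Taking $\tau=1$ shows that the elements of $Z$ are central polynomials. The collection $Z$ is stable under bijections and under multiplication by $T$. It is also stable under substitution, since $\tau\,(z\circ_ip)=(\tau z)\circ_ip$.

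For $b\geq1$, let $C_b\subset F$ be spanned by the products $z_1\cdots z_bf$ in disjoint sets of variables, with $z_j\in Z$ and $f\in F^+$. It is an ideal of the operad $F$.

**Lemma 3.2.** *For each $b\geq 1$, the module $F/C_b$ is a quotient of $Ass/P_{k-1}^e$ for some $e$.*

*Proof.* Let $c\in F$ be scalar valued and alternating in $x_1,\ldots,x_{k^2}$, and let $m$ be a monomial in new variables. Left multiplication by a matrix $a$ has trace $k\operatorname{tr}(a)$ on the $k^2$-dimensional space $\mathrm{Mat}_k$. Therefore
$$\sum_{i=1}^{k^2}c(x_1,\ldots,mx_i,\ldots,x_{k^2},\ldots)=k\operatorname{tr}(m)\,c .$$
So $\operatorname{tr}(m)c$ belongs to $F$, and it is again scalar valued and alternating. Iterating and using (C), we get $c\in Z$. By (D) we conclude that $Z\neq0$.

A product of nonzero functions of disjoint sets of variables is nonzero, so $C_b\ne0$. Thus the inverse image of $C_b$ in $Ass$ strictly contains $P_k$. It contains $\mathrm{St}_{k^2+1}$, and (A) applies. ∎

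**3.3. Frames.** Let $U$ be a vector space of finite dimension $d\geq k^2$, and put $W=U^*$. Let $B$ be the ring of polynomial functions of $y\in\mathrm{Hom}(U,\mathrm{Mat}_k)$. For a multilinear function $f$ on $\mathrm{Mat}_k^I$, define
$$\Phi(f)\big(y;(u_i)_{i\in I}\big)=f\big((yu_i)_{i\in I}\big),\qquad u_i\in U .$$
This gives maps
$$\Phi:T(I)\to B\otimes W^{\otimes I},\qquad \Phi:F(I)\to B\otimes\mathrm{Mat}_k\otimes W^{\otimes I}.$$
They respect products in disjoint sets of variables. They are injective, because $y$ can be surjective. Their images are invariant under the natural action of $G=GL_k\times GL(U)$, in which $GL_k$ acts by conjugation.

Let $\mathfrak z\subset B$ be the ideal generated by the functions $y\mapsto z(yu_1,\ldots,yu_n)$, for all $n$, all $z\in Z(n)$ and all $u_i\in U$. It is $G$-stable, and
$$\Phi(C_b(I))\subset\mathfrak z^b\otimes\mathrm{Mat}_k\otimes W^{\otimes I}.\tag{1}$$

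**Lemma 3.4.** *For every finite set $J$, one has $(\mathfrak z\otimes W^{\otimes J})^G=\Phi(Z(J))$.*

*Proof.* The right side is clearly contained in the left side.

The generators of $\mathfrak z$ are $GL_k$-invariant. By averaging, they generate $\mathfrak z^{GL_k}$ over $B^{GL_k}$. By polarization, $B^{GL_k}$ is spanned by the functions $\tau(yu_1,\ldots,yu_m)$ with $\tau\in T(m)$. Since $Z$ is stable under multiplication by $T$, the $GL(U)$-equivariant map
$$Z(n)\otimes U^{\otimes n}\to(\mathfrak z^{GL_k})_n,\qquad z\otimes u_1\otimes\cdots\otimes u_n\mapsto z(yu_1,\ldots,yu_n)$$
onto the part of degree $n$ is surjective. For $n=0$ both sides vanish.

Take $J=\{1,\ldots,n\}$. An element $\theta$ of the left side is a $GL(U)$-equivariant map $U^{\otimes n}\to\mathfrak z^{GL_k}$. The action of the scalars shows that its image lies in degree $n$. By complete reducibility $\theta$ lifts to an equivariant map $U^{\otimes n}\to Z(n)\otimes U^{\otimes n}$. By Schur–Weyl duality the lift has the form $\sum_{\sigma\in\mathbb S_n}z_\sigma\otimes\sigma$. Hence $\theta=\Phi(z)$, where $z\in Z(n)$ is the sum of the $z_\sigma$ with their variables permuted. ∎

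## 4. Noetherianity for generic matrices

We study a family
$$\mathbf M=(F_{k_1},\ldots,F_{k_r},V,\ldots,V),\qquad r\geq0,\quad k_s\geq1.$$
We show that any ascending chain stabilizes inside a sufficiently high power of the conductor. The quotient by this power involves smaller matrices.

**4.1. Modules of words.** Call the first $r$ colors *matrix colors*. A word is *admissible* if each matrix color occurs in it and each other color occurs exactly once. For all other words $\mathbf M(w)=0$. Let $I(w)$ be the set of positions having a matrix color.

An *embedding* $\varphi:w\to w'$ of admissible words is an increasing injection of positions which preserves colors, weakly raises labels, and sends the first position of each color to the first position of that color. Let $J(\varphi)\subset I(w')$ be the complement of its image. Embeddings are closed under composition.

Let $R$ be a commutative noetherian $\mathbb K$-algebra, $X$ a finitely generated $R$-module, and $W$ a finite-dimensional vector space. For $w$ admissible put
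$$L_X(w)=X\otimes W^{\otimes I(w)}.$$
Given $\varphi:w\to w'$, an element $\theta\in R\otimes W^{\otimes J(\varphi)}$ and an element $\xi\in L_X(w)$, define $\theta\cdot_\varphi\xi\in L_X(w')$ by multiplying the coefficients and placing the tensor factors at their positions in $w'$. This is a colored form of the product in the permutad of words. A *submodule* of $L_X$ is a collection of subspaces stable under all these products.

**Proposition 4.2.** *(a) The submodules of $L_X$ satisfy ACC.*

*(b) For every submodule $Y\subset L_X$ and every ideal $\mathfrak a\subset R$, there is $b\geq1$ such that*
$$Y(w)\cap\mathfrak a^bL_X(w)\subset\mathfrak aY(w)\quad\text{for all }w.$$

The proof is given in Appendix 1. The point of (b) is that $b$ does not depend on $w$.

Write $Z^{(s)}$ and $C_b^{(s)}$ for the objects of 3.1 with $k=k_s$, and put
$$\mathbf C_b=(C_b^{(1)},\ldots,C_b^{(r)},V,\ldots,V)\subset\mathbf M.$$

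**Proposition 4.3.** *Let $N_1\subset N_2\subset\cdots$ be $\Omega$-submodules of $\mathbf M$, with union $N$. There are $n_0$ and $b$ such that $N\cap\mathbf C_b\subset N_{n_0}$.*

*Proof.* Choose $U$ of dimension at least every $k_s^2$, and put $W=U^*$. Let $B_s$, $\mathfrak z_s$, $G_s$ be the objects of 3.3 with $k=k_s$. Put
$$R=\bigotimes_sB_s,\qquad\mathfrak a=\bigotimes_s\mathfrak z_s,\qquad X=R\otimes\bigotimes_s\mathrm{Mat}_{k_s},\qquad G=\prod_sG_s.$$
The group $G$ acts rationally on $L_X(w)$. Its factor $G_s$ acts on $B_s$, on $\mathrm{Mat}_{k_s}$, and on the copies of $W$ at positions of color $s$. The tensor product of the maps of 3.3 is an injection
$$\Phi:\mathbf M(w)\to L_X(w)^G.$$

By Proposition 4.2(a), the submodules of $L_X$ generated by the $\Phi(N_n)$ stabilize at some $n_0$. Call their final value $Y$, and choose $b$ as in Proposition 4.2(b).

Let $f\in N(w')\cap\mathbf C_b(w')$. By (1),
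$$\Phi(f)\in Y(w')\cap\mathfrak a^bL_X(w')\subset\mathfrak aY(w').$$
Hence
$$\Phi(f)=\sum_j\theta_j\cdot_{\varphi_j}\Phi(f_j),\tag{2}$$
with embeddings $\varphi_j:w_j\to w'$, elements $f_j\in N_{n_0}(w_j)$, and $\theta_j\in\mathfrak a\otimes W^{\otimes J(\varphi_j)}$.

The group $G$ is reductive, and $\Phi(f)$ and the $\Phi(f_j)$ are invariant. Applying the Reynolds operator to (2), we may suppose that each $\theta_j$ is invariant. By Lemma 3.4, after splitting the terms of the sum, we may then suppose that
$$\theta_j=\Phi(z_{j,1})\otimes\cdots\otimes\Phi(z_{j,r}),\qquad z_{j,s}\in Z^{(s)}(J_{j,s}),$$
where $J_{j,s}$ is the part of $J(\varphi_j)$ of color $s$.

Let $i_s$ be the first position of color $s$ in $w'$. It lies in the image of $\varphi_j$, and all of $J_{j,s}$ lies to its right. Raise the labels of $f_j$ according to $\varphi_j$. Then, for each $s$, substitute for $x_{i_s}$ a polynomial representing $x_{i_s}z_{j,s}$. These are ordered substitutions, so the result $g_j$ belongs to $N_{n_0}(w')$.

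Since $z_{j,s}$ is scalar valued, this substitution multiplies the factor of color $s$ by $z_{j,s}$. Thus $\Phi(g_j)=\theta_j\cdot_{\varphi_j}\Phi(f_j)$. By (2) and the injectivity of $\Phi$, we get $f=\sum_jg_j\in N_{n_0}(w')$. ∎

**4.4. Proof of Theorem 2.2.** We first show that every family $\mathbf M=(F_{k_1},\ldots,F_{k_r},V,\ldots,V)$ is noetherian. Order the finite multisets of positive integers by comparing multiplicities, starting from the largest integer. This is a well-order. We argue by induction on $\{k_1,\ldots,k_r\}$, for any number of copies of $V$.

Take a chain $(N_n)$ and choose $b$ as in Proposition 4.3. The chain $(N_n\cap\mathbf C_b)$ stabilizes. If $r=0$, then $\mathbf C_b=\mathbf M$ and we are done. In general it remains to treat the images of the $N_n$ in $\mathbf M/\mathbf C_b$. There are injections, compatible with the operations of 2.1,
$$\mathbf M(w)/\mathbf C_b(w)\hookrightarrow\bigoplus_{s=1}^r\mathbf M^{(s)}(w),$$
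where $\mathbf M^{(s)}$ is obtained from $\mathbf M$ by replacing its entry $F_{k_s}$ by $F_{k_s}/C_b^{(s)}$.

Replacing this entry instead by any number of copies of $F_{k_s-1}$ and $V$ gives a noetherian family. Indeed, either the multiset has decreased, or the family contains $F_0=0$ and is zero. By Lemma 3.2 and Proposition 2.4, each $\mathbf M^{(s)}$ is therefore noetherian. This completes the induction.

Finally, suppose that $\mathrm{St}_\ell\in\Gamma$. The polynomial $\mathrm{St}_\ell$ does not vanish on the matrix units $e_{12},e_{23},\ldots,e_{\ell,\ell+1}$. So (A) gives $P_\ell^e\subset\Gamma$ for some $e$. Proposition 2.4, applied to the empty family, proves the theorem. ∎

## 5. Algebras with derivations and automorphisms

We now let the labels record the operators applied to the variables.

**5.1. The operad of $H$-module algebras.** Let $H$ be a cocommutative Hopf algebra. An $H$-module algebra is an algebra with a left $H$-action such that $h(aa')=\sum(h_{(1)}a)(h_{(2)}a')$. Such algebras are governed by the operad
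$$Ass_H(I)=Ass(I)\otimes H^{\otimes I},$$
in which $p\otimes\bigotimes_ih_i$ stands for $p\big((h_ix_i)_{i\in I}\big)$. For $H=\mathbb K[\partial]$ with $\partial$ primitive, this is the symmetric version of the operad of [Lo].

For any module $M$, the spaces $M_H(I)=M(I)\otimes H^{\otimes I}$ form a right $Ass_H$-module. Substituting $p\otimes\bigotimes_jh'_j$ for $x_i$ acts by $\circ_i\,p$ on $M(I)$. It replaces the factor $h$ at position $i$ by
$$\sum\ \bigotimes_{j\in\{i\}\sqcup J}h_{(j)}h'_j .\tag{3}$$
By cocommutativity, the indexing of the iterated coproduct is immaterial. If $\mathcal P=Ass/\Gamma$, then $\mathcal P_H$ is the operad of $H$-module algebras satisfying the ordinary identities $\Gamma$.

**5.2. Ordered bases.** An *ordered basis* of $H$ is a basis $\Omega$ with a well-order $<$ and a wqo $\preceq$ satisfying the two conditions below. Here $H_{<\omega}$ is the span of the basis elements smaller than $\omega$.

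- **(H1)** If $\omega\preceq\omega'$, there is $h\in H$ with $\omega h\in\omega'+H_{<\omega'}$ and $H_{<\omega}\,h\subset H_{<\omega'}$.
- **(H2)** For each $\omega$ there is a group-like element $g_\omega$ with $\Delta\omega\in\omega\otimes g_\omega+H_{<\omega}\otimes H$.

The powers of $\partial$ form an ordered basis of $\mathbb K[\partial]$. In Appendix 2 we construct one for $U(\mathfrak g)\#\mathbb K\Pi$, with $\mathfrak g$ finite-dimensional and $\Pi$ polycyclic-by-finite.

**Proposition 5.3.** *Suppose that $H$ has an ordered basis and that the family $(M)$ is noetherian. Then the right $Ass_H$-submodules of $M_H$ satisfy ACC.*

*Proof.* Write $f\in M_H(n)$ as $\sum_{w\in\Omega^n}f_w\otimes w$, and order $\Omega^n$ lexicographically using $<$. For a submodule $N$ put
$$\mathrm{in}(N)(w)=\{f_w\mid f\in N(n),\ f_u=0\text{ for all }u>w\}\subset M(n).$$
The set $\Omega^n$ is well-ordered. So $N\subset N'$ and $\mathrm{in}(N)=\mathrm{in}(N')$ imply $N=N'$. It is therefore enough to show that $\mathrm{in}(N)$ is an $\Omega$-submodule for the wqo $\preceq$.

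Take $f\in N(n)$ with $f_u=0$ for $u>w$. Fix a position $i$ and put $\omega=w_i$.

*Raising.* Given $\omega'\succeq\omega$, substitute $hx_i$ for $x_i$, with $h$ as in (H1). Let $w'$ be the raised word. The term $f_w\otimes w$ gives $f_w\otimes w'$ plus smaller terms. Let $u<w$, with first difference at $j$. If $j<i$, this difference persists. If $j=i$, all resulting labels at $i$ are smaller than $\omega'$. If $j>i$, the resulting labels at $i$ are at most $\omega'$, and the difference at $j$ persists. In each case $u$ contributes only terms smaller than $w'$. Hence $f_w\in\mathrm{in}(N)(w')$.

*Ordered substitution.* Let $w'$ be obtained by inserting positions $l\in J$ to the right of $i$, with labels $\omega_l$. Given $p\in Ass(\{i\}\sqcup J)$, substitute
$$p\big(x_i,(g_\omega^{-1}\omega_l\,x_l)_{l\in J}\big)$$
for $x_i$. By (3) and (H2), the label at $i$ never increases. Moreover, if it is $\omega$ both before and after the substitution, then the new labels are exactly the $\omega_l$, with coefficient $1$.

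So $f_w\otimes w$ gives $(f_w\circ_ip)\otimes w'$ plus smaller terms. Let $u<w$, with first difference at $j$. If $j\le i$, it gives smaller terms because no new position precedes $i$. If $j>i$, then in each resulting term either the label at $i$ has dropped, or the new labels agree with those of $w'$ and the first difference is still at $j$. Hence $f_w\circ_ip\in\mathrm{in}(N)(w')$. ∎

**Theorem 5.4.** *Let $H$ be a cocommutative Hopf algebra with an ordered basis, for instance $U(\mathfrak g)\#\mathbb K\Pi$ with $\mathfrak g$ finite-dimensional and $\Pi$ polycyclic-by-finite. Let $\mathcal P=Ass/\Gamma$, where $\Gamma$ contains a standard polynomial. Then every submodule of a finitely generated right $\mathcal P_H$-module is finitely generated. In particular, the ideals of the operad $\mathcal P_H$ satisfy ACC.*

*Proof.* A finitely generated right module is a quotient of a finite sum of modules $(\mathcal P_H)^{\otimes m}=(\mathcal P^{\otimes m})_H$. These are noetherian by Theorem 2.2 and Proposition 5.3. An ideal of $\mathcal P_H$ is in particular a right submodule of $\mathcal P_H$. ∎

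**Corollary 5.5.** *For $H$ as in Theorem 5.4, every $H$-module algebra satisfying a standard identity has a finite basis of $H$-identities.*

*Proof.* In characteristic zero the $H$-identities follow from the multilinear ones, which form an ideal of $Ass_H$. Let $\Gamma$ be generated by a standard identity $\mathrm{St}_\ell$ of the algebra. The kernel of $Ass_H\to(Ass/\Gamma)_H$ is the ideal generated by $\mathrm{St}_\ell$. Modulo this kernel, the ideal of identities is finitely generated by Theorem 5.4. ∎

**5.6. Examples and limits.** A standard identity holds in every finitely generated PI algebra, in every semiprime PI algebra, and in every subalgebra of a matrix algebra over a commutative algebra (see [GZ], [KKR]). Corollary 5.5 applies to each of them, equipped for instance with an arbitrary derivation, an arbitrary automorphism, or finitely many commuting derivations and automorphisms.

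Some hypothesis on $H$ is needed. The module $V_H$ is $H$ placed in arity one, so the conclusion of Theorem 5.4 forces $H$ to be right noetherian. Corollary 5.5 fails for two derivations subject to no relation. Indeed, take $H=\mathbb K\langle\partial,\delta\rangle$ and $A=H/(\partial\delta^n\partial,\ n\geq0)$ with zero multiplication. The linear identities of $A$ form a two-sided ideal of $H$ which is not finitely generated.

In positive characteristic the Specht problem has a negative answer already for $H=\mathbb K$ (see [Dre]).

## 6. Noetherian shuffle operads

Forgetting the symmetric groups turns an operad into a shuffle operad [DK], which has many more ideals. We record what Theorem 2.2 says about them.

**Corollary 6.1.** *If $\Gamma$ contains a standard polynomial, then the ideals of the shuffle operad underlying $Ass/\Gamma$ satisfy ACC.*

*Proof.* Take one color and one label. The partial shuffle compositions are then exactly the ordered substitutions of 2.1. So a shuffle ideal is an $\Omega$-submodule of the family $(Ass/\Gamma)$, and Theorem 2.2 applies. ∎

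**6.2. The shuffle operad $Ass$.** The corollary is false for $\Gamma=0$, although $Ass$ is noetherian as a symmetric operad by Kemer's theorem. Any shuffle composite of monomials which involves $x_{\sigma(1)}\cdots x_{\sigma(n)}$ contains $\sigma$ as a permutation pattern. There are infinite antichains of patterns [SB]. The corresponding monomials generate a shuffle ideal which is not finitely generated.

## 7. Appendix 1: an Artin–Rees lemma for words

We prove Proposition 4.2. We use Higman's lemma [H]: the finite sequences in a wqo form a wqo, where one sequence precedes another if it is termwise dominated by a subsequence of it.

**Lemma 7.1.** *Let $\Lambda$ be a wqo and $X$ a noetherian module. The order-preserving maps from $\Lambda$ to the set of submodules of $X$ satisfy ACC under pointwise inclusion.*

*Proof.* Suppose that $E_1\subsetneq E_2\subsetneq\cdots$ is a chain of such maps. Choose $\lambda_n$ with $E_n(\lambda_n)\ne E_{n+1}(\lambda_n)$. Choose $n_1<n_2<\cdots$ with $\lambda_{n_1}\preceq\lambda_{n_2}\preceq\cdots$. Then
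$$E_{n_j}(\lambda_{n_j})\subsetneq E_{n_j+1}(\lambda_{n_j})\subset E_{n_{j+1}}(\lambda_{n_{j+1}})$$
for all $j$, which is impossible in $X$. ∎

**7.2. Proof of Proposition 4.2.** (a) Choose a basis $e_1,\ldots,e_d$ of $W$. Then $W^{\otimes I(w)}$ has a basis $(e_\alpha)$ indexed by the maps $\alpha:I(w)\to\{1,\ldots,d\}$, which we order lexicographically.

Let $\Lambda$ be the set of pairs $(w,\alpha)$. Put $(w,\alpha)\preceq(w',\alpha')$ if there is an embedding $\varphi:w\to w'$ with $\alpha'\circ\varphi=\alpha$ on $I(w)$. This is a wqo. To see it, record at each position its label, its color, the value of $\alpha$ if defined, and whether it is the first position of its color. Compare the last three data by equality and apply Higman's lemma.

For a submodule $Y$, let $E_Y(w,\alpha)\subset X$ consist of the coefficients of $e_\alpha$ in those elements of $Y(w)$ which involve no $e_\beta$ with $\beta>\alpha$. It is an $R$-submodule. Inserting fixed basis vectors at fixed positions preserves the lexicographic order, so $E_Y$ is order-preserving. If $Y\subset Y'$ and $E_Y=E_{Y'}$, then $Y=Y'$. We conclude by Lemma 7.1.

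(b) The Rees ring $R'=\bigoplus_{b\geq0}\mathfrak a^b$ is noetherian, and $X'=\bigoplus_{b\geq0}\mathfrak a^bX$ is a finitely generated $R'$-module. The spaces
$$Y'(w)=\bigoplus_{b\geq0}\big(Y(w)\cap\mathfrak a^bL_X(w)\big)$$
form a submodule of $L_{X'}$. By (a), applied to $R'$ and $X'$, it has finitely many generators $\xi_j$, which we may take homogeneous of degrees $b_j$.

Let $b\geq1$ exceed all the $b_j$. An element of $Y(w)\cap\mathfrak a^bL_X(w)$ is a sum of terms $\theta\cdot_\varphi\xi_j$ with $\theta\in\mathfrak a^{b-b_j}\otimes W^{\otimes J(\varphi)}$. Each such term lies in $\mathfrak aY(w)$. ∎

## 8. Appendix 2: ordered bases of Hopf algebras

We construct the bases used in Section 5.

**Proposition 8.1.** *Let $\mathfrak g$ be a finite-dimensional Lie algebra, and let $\Pi$ be a polycyclic-by-finite group acting on $\mathfrak g$ by automorphisms. Then $U(\mathfrak g)\#\mathbb K\Pi$ has an ordered basis.*

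*Proof.* First let $\Pi=1$. Take the Poincaré–Birkhoff–Witt monomials $\partial^a$, $a\in\mathbb N^{\dim\mathfrak g}$. Let $<$ be the degree-lexicographic order and $\preceq$ the componentwise order. We have $\partial^a\partial^c=\partial^{a+c}$ modulo terms of lower degree, which gives (H1). The formula $\Delta\partial^a=\sum_c\binom ac\partial^c\otimes\partial^{a-c}$ gives (H2).

In general $\Pi$ has a subgroup of finite index admitting a subnormal series with infinite cyclic factors. So it suffices to pass an ordered basis $\Omega$ from a Hopf subalgebra $H'$ to $H$ in the following two situations.

*Finite extension.* Here $H=\bigoplus_jt_jH'$, for finitely many group-like elements $t_j$. Take the basis $(t_j\omega)$, well-ordered first by $j$ and then by $\omega$. Put $t_j\omega\preceq t_{j'}\omega'$ if $j=j'$ and $\omega\preceq\omega'$. Then (H1) holds with the same $h$ as in $H'$, and (H2) holds with $t_jg_\omega$.

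*Infinite cyclic extension.* Here $H=\bigoplus_{a\in\mathbb Z}H't^a$, with $t$ group-like and $tH't^{-1}=H'$. Well-order $\mathbb Z$ by
$$0\lhd1\lhd-1\lhd2\lhd-2\lhd\cdots.$$
Put $a\preceq a'$ if $a$ and $a'$ have the same sign in $\{-,0,+\}$ and $|a|\le|a'|$. This is a wqo. The predecessors of $a$ for $\lhd$ are the integers in $(-a,a)$ if $a>0$, and those in $(a,-a]$ if $a<0$. It follows that
$$c\lhd a\ \text{ and }\ a\preceq a'\quad\Longrightarrow\quad c+a'-a\lhd a'.\tag{4}$$

Take the basis $(\omega t^a)$, well-ordered first by $a$ and then by $\omega$, with the product wqo. Condition (H2) holds with $g_\omega t^a$.

For (H1), let $\omega\preceq\omega'$ and $a\preceq a'$, and let $h\in H'$ be given by (H1) for $\omega$ and $\omega'$. Right multiplication by $t^{-a}ht^{a'}$ sends $\eta t^a$ to $\eta ht^{a'}$ for all $\eta\in H'$. It sends $H't^c$ into $H't^{c+a'-a}$. Together with (4), this proves (H1). ∎

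## References

[AB] E. Aljadeff, A. Kanel-Belov, *Representability and Specht problem for G-graded algebras*, Adv. Math. 225 (2010).

[B] A. Ya. Belov, *The local finite basis property and local representability of varieties of associative rings*, Izv. Math. 74 (2010).

[C] D. E. Cohen, *On the laws of a metabelian variety*, J. Algebra 5 (1967).

[DIU] V. Dotsenko, N. Ismailov, U. Umirbaev, *Polynomial identities in Novikov algebras*, arXiv:2209.13662.

[DK] V. Dotsenko, A. Khoroshkin, *Gröbner bases for operads*, Duke Math. J. 153 (2010).

[Dra] J. Draisma, *Finiteness for the k-factor model and chirality varieties*, Adv. Math. 223 (2010).

[Dre] V. Drensky, *Finite basis problem for varieties of algebraic systems*, arXiv:2602.18805.

[GZ] A. Giambruno, M. Zaicev, *Polynomial Identities and Asymptotic Methods*, Amer. Math. Soc., 2005.

[Gr] A. V. Grishin, *On the finite basis property of systems of generalized polynomials*, Math. USSR Izv. 37 (1991).

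[H] G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952).

[KKR] A. Kanel-Belov, Y. Karasik, L. H. Rowen, *Computational Aspects of Polynomial Identities, Volume I: Kemer's Theorems*, 2nd ed., CRC Press, 2016.

[Ka] Y. Karasik, *Kemer's theory for H-module algebras with application to the PI exponent*, arXiv:1509.00191.

[Ke] A. R. Kemer, *Ideals of Identities of Associative Algebras*, Amer. Math. Soc., 1991.

[Kh] A. Khoroshkin, *Commutative bishuffle algebras and pattern avoidance*, arXiv:2611.29782.

[Le] J. Lewin, *A matrix representation for associative algebras. I*, Trans. Amer. Math. Soc. 188 (1974).

[Lo] J.-L. Loday, *On the operad of associative algebras with derivation*, Georgian Math. J. 17 (2010).

[LR] J.-L. Loday, M. Ronco, *Permutads*, J. Combin. Theory Ser. A 120 (2013).

[P] C. Procesi, *The invariant theory of n×n matrices*, Adv. Math. 19 (1976).

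[R] Yu. P. Razmyslov, *Identities of Algebras and Their Representations*, Amer. Math. Soc., 1994.

[SS] S. V Sam, A. Snowden, *Gröbner methods for representations of combinatorial categories*, J. Amer. Math. Soc. 30 (2017).

[Sh] V. V. Shchigolev, *Finite basis property of T-spaces over fields of characteristic zero*, Izv. Math. 65 (2001).

[SB] D. A. Spielman, M. Bóna, *An infinite antichain of permutations*, Electron. J. Combin. 7 (2000).
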